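# How small can the constant in the Urgleichung be? Optimal reference measurements in generalised probabilistic theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morphophoric measurements carry the primal equation ('Urgleichung') of QBism over to generalised probabilistic theories (GPTs), but with no general control of the constant $A$ that separates it from the law of total probability. We determine the optimal constant $A(B)$ for every finite-dimensional set of states $B$. Our main result is that every GPT has a minimal reference measurement, and also an unbiased morphophoric one in a suitable geometry, whose constant is at most a fixed power of $2A(B)$, whatever the dimension. In particular, a theory with a bounded constant lies within bounded Banach–Mazur distance of a classical one. Continuous reversibility, in contrast, forces the constant to grow as a power of the dimension. Finally, every GPT is a retract of a qplex, and also of a self-dual theory with a SIC-like measurement whose constant is arbitrarily close to $A(B)$.

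## 1 Introduction

QBism rewrites the Born rule as a deformed law of total probability [2, 3]. The outcome probabilities of any measurement $\xi$ are obtained from those of a reference measurement $\pi$ by

$$p_k^\xi(x)=\sum_{j=1}^n p^{\xi|\pi}_{k|j}\big(A\,p_j^\pi(x)-(A-1)\,p_j^\pi(m)\big),\tag{1}$$

where $x$ is the state of the system and $m$ is a distinguished state. Classically $A=1$, while a SIC-POVM in $\mathbb C^\ell$ gives $A=\ell+1$.

Szymusiak and Słomczyński [1] showed that this does not depend on quantum theory. In a supra-dual geometric GPT with a balanced instrument, a primal equation holds exactly when $\pi$ is *morphophoric*, i.e. maps states to distributions by a similarity. For an unbiased measurement with the canonical instrument it becomes (1). Weiss [4] then proved that any informationally complete measurement satisfies (1) for suitable posterior states and sufficiently large $A$. He concluded that the physical content of the equation lies in its constants. More recently, Bereza, Słomczyński and Szymusiak [5] classified the minimal members of a wider class of tight measurements in a fixed geometry.

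These results settle the *form* of the primal equation. They do not say how small $A$ can be in a given theory, or whether morphophoric or minimal measurements come near the best value. For minimal measurements, the best general estimate we know of comes from convex geometry: an inscribed simplex of maximal volume gives $A\le d+2$, where $d$ is the dimension of the set of states [6, 7]. This bound cannot distinguish a theory with a nearly classical Urgleichung from any other theory of the same dimension.

In Sec. 3 we find the optimal constant $A(B)$. It equals one minus the least trace of a channel (Theorem 1). The proof uses the standard duality between measure-and-prepare maps and positive maps, see [8, 9]. It follows that the regular measurements of [1] are optimal whenever they exist.

Sec. 4 contains the main result (Theorem 4). For an absolute constant $\kappa$, every GPT has

- a reference measurement with only $d+1$ outcomes and constant at most $(2A(B))^\kappa$;
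- a supra-dual geometry and an unbiased morphophoric measurement with constant at most $(2A(B))^\kappa$.

No symmetry or self-duality is assumed, and the dimension does not enter the bounds. Thus the morphophoric scheme is optimal in every GPT up to a fixed power. The same method shows that continuous reversibility forces $A(B)$ to be at least a fixed power of $d$ (Theorem 5).

The proofs, given in the appendices, extract classical degrees of freedom as 'cliques' of outcomes. The closest argument known to us is that of Jin, Milojević, Tomon and Zhang [10], who find large cliques in graphs whose least eigenvalue is small in absolute value. Our matrices are weighted and non-symmetric, and their cliques occur at many scales. One step uses dependent random choice [12].

In Sec. 5 we remove the polynomial loss by enlarging the theory. The number $A(B)$ turns out to be the exact threshold for realising $B$ inside a self-dual theory with a SIC-like measurement (Theorem 6). Unlike the self-dualisation of Janotta and Lal [14], this construction keeps all the original effects.

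## 2 Preliminaries

### 2.1 Geometric GPTs

We use the framework of [1]. A GPT is a triple $(V,C,e)$, where $C$ is a closed, proper, generating cone in a finite-dimensional real space $V$, and $e$ is an interior point of the dual cone $C^*$. The set of *states* is $B=\{x\in C:e(x)=1\}$. We put $V_0=\ker e$ and $d=\dim B\ge1$. Interiors of sets of states are relative.

A *measurement* is a finite family of non-zero $\pi_j\in C^*$ with sum $e$. A *channel* is a linear map $\Phi:V\to V$ with $\Phi(B)\subset B$. We write $y\otimes f$ for the operator $x\mapsto f(x)y$.

An inner product on $V$ makes the GPT *geometric* (a GGPT). It determines a vector $m\perp V_0$ with $e(m)=1$, and the numbers
$$\mu=\|m\|^2,\qquad \chi=\max_{x\in B}\|x-m\|^2.$$
Let $C^+=\{y:\langle x,y\rangle\ge0\text{ for all }x\in C\}$. The GGPT is *supra-dual* if $C^+\subset C$, and *self-dual* if $C^+=C$.

An $n$-outcome measurement is *morphophoric* if $\sum_j\pi_j(x)^2=\alpha\|x\|^2$ on $V_0$ for some $\alpha>0$. It is *unbiased* if $\pi_j(m)=1/n$ for all $j$. In a supra-dual GGPT each $\pi_j$ is proportional to $\langle w_j,\cdot\rangle$ for a state $w_j$, and the *canonical instrument* prepares $w_j$ after outcome $j$. In a self-dual GGPT, an unbiased morphophoric measurement is *regular* if $\|w_j-m\|^2=\chi$ for all $j$.

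We need two facts from [1, Secs. 2.4, 4.2, 6.2].

- **(F1)** In a supra-dual GGPT, an unbiased morphophoric measurement with the canonical instrument satisfies (1) with $A=(n\alpha\mu)^{-1}$.
- **(F2)** In a self-dual GGPT, $B$ contains the ball of radius $\mu/\sqrt\chi$ about $m$, and a regular measurement has $A=d\mu/\chi$.

### 2.2 Reference devices

The following notion, Weiss's depolarising reference device [4], involves no geometry.

**Definition 1.** A *device* with *constant* $A\ge1$ and *centre* $m\in B$ is a measurement $(\pi_j)$ together with states $(w_j)$ such that
$$A\sum_j w_j\otimes\pi_j=I+(A-1)\,m\otimes e.\tag{2}$$

Evaluating (2) at $m$ gives $\sum_j\pi_j(m)w_j=m$. The same identity follows from (1) at $x=m$, with $p^{\xi|\pi}_{k|j}=\xi_k(w_j)$. Hence (2) is equivalent to the validity of (1) for all $x$ and $\xi$.

## 3 The optimal constant

### 3.1 General case

Define
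$$A(B):=1-\min_\Phi\operatorname{tr}\Phi=\max_\Phi\big(-\operatorname{tr}\Phi|_{V_0}\big),$$
where $\Phi$ runs over the compact set of channels.

The *Minkowski asymmetry* $s(B)$ is the least $s>0$ for which some homothety of ratio $-1/s$ maps $B$ into itself. It is classical that $s(B)\le d$, with equality only for simplices [15]. Taking this homothety as $\Phi$ gives
$$A(B)\ge d/s(B)\ge1.\tag{3}$$

**Theorem 1 (optimal constant).** *A device with constant $A$ exists if and only if $A\ge A(B)$. If $A>A(B)$, its centre can be chosen in the interior of $B$.*

*Proof.* Compose (2) with a channel $\Phi$ and take traces. This gives
$$\operatorname{tr}\Phi+A-1=A\sum_j\pi_j(\Phi w_j)\ge0,$$
so $A\ge A(B)$.

Conversely, fix an interior state $m_0$. Let $\mathcal S$ be the convex cone generated by the operators $w\otimes f$ with $w\in B$, $f\in C^*$ and $f(m_0)=1$. These generators form a compact subset of the hyperplane $\{T:e(Tm_0)=1\}$, so $\mathcal S$ is closed. If $I+(A-1)m\otimes e=\sum_j w_j\otimes f_j$ with $w_j\in B$ and $f_j\in C^*$, then applying $e$ gives $\sum_jf_j=Ae$, and we obtain a device.

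Suppose that no device has constant $A\ge1$. Then the compact convex set $\{I+(A-1)m\otimes e:m\in B\}$ misses $\mathcal S$. By separation, there is an operator $\Psi$ such that $\operatorname{tr}(\Psi T)\ge0$ for $T\in\mathcal S$ and
$$\operatorname{tr}\Psi+(A-1)e(\Psi m)<0\qquad(m\in B).$$
The first condition says that $\Psi(C)\subset C$. As $\Psi\ne0$, we can rescale it so that $\max_B e\circ\Psi=1$. Let the maximum be attained at $y$. Then $\Phi=\Psi+y\otimes(e-e\circ\Psi)$ is a channel, and $\operatorname{tr}\Phi=\operatorname{tr}\Psi<1-A$. Thus $A<A(B)$.

For the last claim, add $(A-A(B))\,m_0\otimes e$ to the operator (2) of an optimal device. ∎

**Corollary 2 (extreme cases).** *We have $1\le A(B)\le d$. Moreover:*

i. *$A(B)=1$ if and only if $B$ is a simplex;*

ii. *$A(B)=d$ if and only if $B$ is centrally symmetric;*

iii. *a regular measurement in a self-dual GGPT attains $A(B)$.*

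*Proof.* Statement (i) follows from (3) and the classical measurement.

For a channel $\Phi$ the powers of $\Phi|_{V_0}$ are bounded, so its eigenvalues lie in the closed unit disc. Hence $A(B)\le d$. Equality requires all eigenvalues to be $-1$, and then boundedness of the powers gives $\Phi|_{V_0}=-I$. Such a channel exists exactly when $B$ is centrally symmetric.

For (iii), (F2) gives $s(B)\le\chi/\mu$. By (3), $A(B)\ge d\mu/\chi$, which is the constant of a regular measurement. ∎

**Remark 1.** Theorem 1 also constrains the general primal equation of [1], which allows biased measurements and any balanced instrument $\Lambda$. With $c_j=\pi_j(m)$ and $w_j=\Lambda_j(m)/c_j$, that equation reads
$$\alpha\mu\,(x-m)=\sum_jc_j\,\pi_j(x-m)\,(w_j-m).$$
Let $c_*=\max_jc_j$. Measuring $\pi$ and preparing $m+(c_j/c_*)(w_j-m)$ is then a homothety of $B$ into itself with ratio $\alpha\mu/c_*$. It has a fixed state, so it defines a device. Therefore $c_*/(\alpha\mu)\ge A(B)$.

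### 3.2 Examples

A. (*quantum*) For $\mathbb C^\ell$ we have $d=\ell^2-1$ and $\chi/\mu=\ell-1$. Projective 2-designs, which always exist [16], give regular measurements. So $A(B)=\ell+1$.

B. (*regular polygonal*) For the regular $N$-gon, $A(B)=2$ if $N$ is even. If $N$ is odd, the vertices give a regular measurement and $A(B)=2\cos(\pi/N)$.

C. (*ball*) For the $d$-dimensional ball, $A(B)=d$.

D. (*boxes*) Let $B$ be a product of $k$ simplices of positive dimensions. Choose a factor uniformly, measure it, and prepare the observed vertex there and the centroids elsewhere. This device has constant $k$. Cyclically permuting the vertices of each factor gives a channel with trace $-k$ on $V_0$. Hence $A(B)=k$, however large $d$ is.

## 4 Minimal and morphophoric measurements

Let $A_{\min}(B)$ be the infimum of the constants of devices with $d+1$ outcomes. Let $A_{\rm mor}(B)$ be the infimum of the constants in (F1), taken over all supra-dual geometries on $(V,C,e)$ and all unbiased morphophoric measurements. Both numbers are at least $A(B)$.

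For a $d$-simplex $S\subset B$ with barycentric coordinates $\lambda_0,\dots,\lambda_d\in V^*$, put $a_j(S)=\max_B(-\lambda_j)\ge0$.

**Proposition 3 (simplices).** *We have*
$$A_{\min}(B)=1+\inf_S\sum_ja_j(S)\qquad\text{and}\qquad A_{\rm mor}(B)\le A_{\min}(B)^2.$$

*Proof.* The states of a device with $d+1$ outcomes span a $d$-simplex $S$, because their convex hull contains a homothetic copy of $B$. Equation (2) is then equivalent to
$$\pi_j=\big(\lambda_j+(A-1)c_je\big)/A,\qquad c_j=\lambda_j(m)=\pi_j(m).\tag{4}$$
These functionals are positive exactly when $(A-1)c_j\ge a_j(S)$ for all $j$. A probability vector $c$ with this property exists exactly when $A\ge1+\sum_ja_j(S)$. This proves the first claim.

Now let $A>A_{\min}(B)$. We can take a device (4) in which all $c_j$ are positive and rational, with common denominator $n$. Set
$$\langle x,y\rangle=\sum_j\lambda_j(x)\lambda_j(y)/c_j.$$
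Then $\langle m,\cdot\rangle=e$, so $m\perp V_0$ and $\mu=1$. Also $\langle w_j,\cdot\rangle=\lambda_j/c_j$, so $C^+$ lies in the cone over $S$. Hence the geometry is supra-dual.

Split $\pi_j$ into $nc_j$ equal effects. The resulting measurement is unbiased. For $x\in V_0$, the sum of the squares of its values is
$$\sum_jnc_j\Big(\frac{\lambda_j(x)}{Anc_j}\Big)^2=\frac{\|x\|^2}{nA^2}.$$
So it is morphophoric, with $(n\alpha\mu)^{-1}=A^2$. ∎

Positivity in (4) means that $S\subset B\subset m+A(S-m)$. Thus $A_{\min}(B)$ is the Banach–Mazur distance from $B$ to a simplex. A simplex of maximal volume has $|\lambda_j|\le1$ on $B$, which gives the bound $A_{\min}(B)\le d+2$ of [6, 7]. Our main theorem replaces the dimension by the optimal constant.

**Theorem 4 (dimension-free primal equation).** *There is an absolute constant $\kappa$ such that, for every GPT,*
$$A(B)\le A_{\min}(B)<(2A(B))^\kappa,\qquad A(B)\le A_{\rm mor}(B)<(2A(B))^\kappa.$$

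The proof is in Appendix A. So if (1) holds with constant $A$ for *any* reference measurement, then $B$ is within Banach–Mazur distance $(2A)^\kappa$ of a classical set of states.

**Theorem 5 (continuous symmetry).** *There is an absolute constant $\kappa'$ with the following property. If a compact connected group of affine automorphisms of $B$ fixes exactly one state, then*
$$A(B)\ge\tfrac12\,d^{1/\kappa'}.$$
*In particular, this holds if the group is transitive on pure states.*

The proof is in Appendix B.

**Remark 2.** Theorem 5 is non-trivial already for the circle group. Let $F$ be a non-empty finite set of positive integers with $\sum_{k\in F}\cos k\theta\ge-K$ for all $\theta$. Let $B$ be the convex hull of the curve $w(\theta)=(e^{ik\theta})_{k\in F}$. For $q>2\max F$ equally spaced angles $\theta$, the states $w(\theta)$ and the effects $q^{-1}\big(1+K^{-1}\operatorname{Re}\langle x,w(\theta)\rangle\big)$ form a device with constant $2K$. Hence $2|F|\le(4K)^{\kappa'}$. This is a polynomial bound in Chowla's cosine problem. Such bounds were first obtained, with far better exponents, in [10, 11].

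## 5 Every theory lies in a qplex

**Definition 2.** A *SIC theory of type* $(N,A)$ is a self-dual GGPT with $\dim V=N$ that has a regular $N$-outcome measurement with constant $A$. We call $B$ a *retract* of $B'$ if there are affine maps $\iota:B\to B'$ and $\rho:B'\to B$ with $\rho\circ\iota=\mathrm{id}$.

If $B$ is a retract of $B'$, then every state, measurement and channel of $B$ is reproduced in $B'$ with the same statistics. A *qplex of order* $\ell$ [3] is a maximal set of probability vectors in $\mathbb R^{\ell^2}$ whose members satisfy
$$\frac1{\ell(\ell+1)}\le p\cdot q\le\frac2{\ell(\ell+1)}.$$

**Theorem 6 (dilation).**

i. *If $A>A(B)$, then for all sufficiently large $N$ the set $B$ is a retract of a SIC theory of type $(N,A)$.*

ii. *If $A<A(B)$, then this holds for no $N$.*

iii. *For every $\ell\ge4(d+2)^2$, the set $B$ is a retract of a qplex of order $\ell$.*

The construction uses the familiar extension of an infra-dual cone to a self-dual one, cf. [13, 3].

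**Lemma 7 (self-dual completion).** *Let $1\le A\le N-1$ and $\chi=(N-1)/A^2$. Let $(\pi_j,w_j)_{j=1}^N$ be a device with constant $A$, with zero effects allowed, whose centre is interior and equals $m=N^{-1}\sum_jw_j$. For $g\in C^*$ with $g(m)=1$, put $p_g=(g(w_j)/N)_j$. Suppose that*
$$-1/A\le N\,p\cdot q-1\le\chi\tag{5}$$
*whenever $p,q$ both lie in $\pi(B)$ or both have the form $p_g$. Then $B$ is a retract of a SIC theory of type $(N,A)$. For $(N,A)=(\ell^2,\ell+1)$ its set of states is a qplex.*

*Proof.* Write $e'(p)=\sum_jp_j$ and give $\mathbb R^N$ the inner product
$$[p,q]=N\,p\cdot q-(1-1/A)\,e'(p)e'(q).$$
The distinguished state is the uniform vector $u$, and $\mu=1/A\le\chi$. For normalised $p,q$ we have
$$N\,p\cdot q-1=[p-u,q-u]=[p,q]-\mu.$$

Let $\delta_j$ be the standard basis, and define
$$b_j=\delta_j/A+(1-1/A)u,\qquad \rho(p)=A\sum_jp_jw_j-(A-1)e'(p)m.$$
Direct calculation gives
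$$\rho\circ\pi=I,\qquad [b_j,p]=Np_j/A,\qquad[p_g,p]=g(\rho p)/A,\qquad[b_j-u,b_j-u]=\chi.$$

By these identities and (5), the vectors $b_j$, $p_g$ and $\pi(x)$, $x\in B$, have pairwise non-negative inner products and lie within distance $\sqrt\chi$ of $u$. The inner products stay non-negative when we adjoin the ball of radius $\mu/\sqrt\chi$ about $u$ in the hyperplane $e'=1$.

By Zorn's lemma, all these vectors lie in a maximal set $Q\subset\mathbb R^N$ with pairwise non-negative inner products. Any element of $Q^+$ could be adjoined to $Q$, so $Q=Q^+$ is a self-dual cone.

Let $B'=Q\cap\{e'=1\}$. Since $b_j\in Q$, the set $B'$ consists of probability vectors. Since it contains the small ball, it lies within distance $\sqrt\chi$ of $u$. The coordinate measurement is therefore regular, with $\alpha=1/N$ and constant $(N\alpha\mu)^{-1}=A$. Since every $p_g$ lies in $Q$, we have $\rho(B')\subset B$. Together with $\pi(B)\subset B'$, this gives the retraction.

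Finally, (5) holds throughout $B'$, and by self-duality $B'$ is maximal with this property. For $(N,A)=(\ell^2,\ell+1)$, (5) is the pair of inequalities defining a qplex. ∎

*Proof of Theorem 6.* (i) Choose $A(B)<A_1<A$ and a device with constant $A_1$ and interior centre $m$. Multiply its effects by $\theta=A_1/A$, and add the effect $(1-\theta)e$ with state $m$. This gives a device with constant $A$ and, say, $n$ outcomes.

For small $\varepsilon>0$ and $N\ge1/\varepsilon$, split each outcome into $r=\lceil\varepsilon N\rceil$ equal copies. Append $N-nr$ zero effects, all with the state
$$y=m-\frac{r}{N-nr}\sum_{j=1}^n(w_j-m).$$
Here $y=m+O(\varepsilon)$, so $y\in B$, and the $N$ states have mean $m$. For the new device and $x,x'\in B$,
$$\frac{(1-\theta)^2}{2\varepsilon}\le N\,\pi(x)\cdot\pi(x')\le\frac1\varepsilon,$$
while
$$N\,p_g\cdot p_h-1=\frac1N\sum_{j=1}^Ng(w_j-m)\,h(w_j-m)=O(\varepsilon).$$
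The last estimate is uniform, because $\{g\in C^*:g(m)=1\}$ is compact. Fix $\varepsilon$ so small that the lower bounds in (5) hold. The upper bounds then hold for large $N$, since $\chi\to\infty$.

(ii) A device $(\pi_j,w_j)$ on $B'$ induces the device $(\pi_j\circ\iota,\rho w_j)$ on $B$ with the same constant, after zero effects are discarded. Apply Theorem 1.

(iii) Let $N=\ell^2$ and $A=\ell+1$, so that $\chi=(\ell-1)/(\ell+1)\ge35/37$. Take a simplex of maximal volume in $B$, with vertices $v_0,\dots,v_d$ and centroid $m$. Put $\varphi_j=(d+1)\lambda_j-e$. On $B$ we have $|\varphi_j|\le d+2$ and $\sum_j\varphi_j=0$.

Set $s=1/(2(d+2))$ and $t=1/(sA)$, so $t\le s$. Choose an integer $r$ with $\varepsilon:=r(d+1)/N\in[0.7,0.75]$. For each $j$, take $r$ copies of the effect $(e+s\varphi_j)/(r(d+1))$ with the state $m+t(v_j-m)$. Complete the list with zero effects and the state $m$. This is a device with constant $1/(st)=A$, and its states have mean $m$.

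We have
$$N\,\pi(x)\cdot\pi(x')\in\Big[\frac3{4\varepsilon},\frac5{4\varepsilon}\Big]\subset\Big[1,\frac{25}{14}\Big].$$
The numbers $g(v_j)$ are non-negative with mean $1$, so
$$N\,p_g\cdot p_h-1=\varepsilon t^2\Big(\frac1{d+1}\sum_jg(v_j)h(v_j)-1\Big)\in[-t^2,dt^2].$$
As $t^2\le1/A$ and $d/A\le\chi$, condition (5) holds and Lemma 7 applies. ∎

## 6 Conclusions

Every GPT has a best Urgleichung, and its constant is determined by the traces of channels. Minimal and morphophoric measurements reach this constant up to a fixed power, uniformly in the dimension. After a dilation, SIC-like measurements approach it arbitrarily closely. Even the exact quantum parameters $(\ell^2,\ell+1)$ exclude no GPT as a retract once $\ell$ is large.

Theorem 4 has limitations. The geometry is constructed along with the measurement. The minimal measurement may be biased, and the unbiased one repeats its effects. The exponents $\kappa$ and $\kappa'$ given by the proofs are large, and we do not know their optimal values.

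## Appendix A. Proof of Theorem 4

### A.1 The kernel of a device

Fix any device with constant $A\ge2$ and interior centre $m$, and put $a=A-1$. We write $X\lesssim Y$ if $X\le A^kY$ for an absolute constant $k$. Since $A\ge2$, this absorbs numerical factors.

Give the finite set of outcomes $\Omega$ the probability weights $c_j=\pi_j(m)>0$. Integrals, the measure $|U|$ of a set, and the average $\langle u\rangle_U$ of a function over $U$ all refer to these weights.

For $x\in V$ and $g\in V^*$, define the *state function* $\hat x(j)=\pi_j(x)/c_j$ and the *effect function* $\hat g(j)=g(w_j)$. Then $\int\hat x=e(x)$ and $\int\hat g=g(m)$, and (2) becomes
$$A\int\hat x\,w=x+a\,e(x)m.\tag{6}$$
In particular, $\|x\|_p:=\|\hat x\|_{L^p}$ is a norm on $V$, and $\|x\|_1=e(x)$ on $C$.

Put $P(j,k)=A\pi_j(w_k)/c_j\ge0$. Kernels are composed, and act on functions from either side, by integration. The columns of $P$ and all functions $Pu$ are state functions. The rows of $P$ are effect functions. Every row and column has integral $A$. From (6),
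$$P\hat x=\hat x+a\!\int\!\hat x,\qquad\hat gP=\hat g+a\!\int\!\hat g,\qquad P^2=P+aA,\qquad P^3=P+A(A^2-1).\tag{7}$$

**Lemma 8 (cuts).** *If $\zeta$ is a state function and $\psi\ge0$ is an effect function, then*
$$\int_{\{\zeta\le0\}}\psi\,P\zeta_+\le a\int\psi\int|\zeta|.$$

*Proof.* By (7), $\int\psi P\zeta_+=\int\psi\zeta_++a\int\psi\int\zeta_+$. Also $P\zeta_+\ge P\zeta\ge\zeta-a\int\zeta_-$, so
$$\int_{\{\zeta>0\}}\psi P\zeta_+\ge\int\psi\zeta_+-a\int\psi\int\zeta_-.$$
Subtracting gives the claim. ∎

### A.2 Cliques

**Definition 3.** A non-empty set $U\subset\Omega$ is an *$M$-clique* if $P\ge1/(M|U|)$ on $U\times U$.

**Lemma 9 (existence of cliques).** *There are $M\ge1$ and $\varepsilon_0>0$, depending only on $A$, with $M\lesssim1$ and $1/\varepsilon_0\lesssim1$, such that the following holds. If $0<\varepsilon\le\varepsilon_0$ and $Y\subset\Omega$ contains no $M$-clique of measure at most $\varepsilon$, then*
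$$P\le\frac2\varepsilon E+\frac1{\varepsilon^2},\qquad\text{where}\quad E(j,k)=\int_{\Omega\setminus Y}P(j,\cdot)P(\cdot,k).\tag{8}$$

*Proof.* Put
$$L=(32A^2)^2,\quad p=\frac1{32A^2},\quad t=L^{-2},\quad M_1=\frac{32}{t^2p},\quad M=AM_1^4.$$
Each smallness requirement on $\varepsilon$ below is polynomial in these quantities. Thus $\varepsilon_0=A^{-k}$ with a large absolute $k$ meets all of them.

Since $\sqrt P\le\varepsilon P/2+1/(2\varepsilon)$, it suffices to show that $\varepsilon P\le E+\sqrt P$. We suppose otherwise and construct a clique in $Y$.

*Step 1: an extremal pair.* Let $\beta<\varepsilon$ be the minimum of $(E+\sqrt P)/P$ over pairs with $P>0$, attained at $(j,k)$. Put $R=P(j,k)$, $\psi=P(j,\cdot)$ and $\phi=P(\cdot,k)$. Then
$$R\ge\varepsilon^{-2},\qquad E(j,k)\le\varepsilon R.$$
By (7), both $\int\psi\phi$ and $\iint\psi P\phi$ lie in $[R,2R]$. Moreover,
$$\iint\psi E\phi=\int_{\Omega\setminus Y}(\psi+aA)(\phi+aA)\le E(j,k)+A^4.$$

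For $X\subset\Omega^2$, put $H(X)=\iint_X\psi(l)\sqrt{P(l,l')}\,\phi(l')$. Integrate the inequality $\beta P\le E+\sqrt P$ against $\psi(l)\phi(l')$. As $\beta R=E(j,k)+\sqrt R$, we obtain
$$H(\Omega^2)\ge\sqrt R-A^4\ge\sqrt R/2.$$

*Step 2: removing atypical pairs.* By the Cauchy–Schwarz inequality,
$$H(X)^2\le\iint_X\psi\phi\cdot\iint_X\psi P\phi,\tag{9}$$
and the two factors are at most $A^2$ and $2R$. We remove four sets of pairs $(l,l')$.

- Pairs with $P(l,l')<R/L$ contribute at most $A^2\sqrt{R/L}=\sqrt R/32$ to $H$.
- For pairs with $\phi(l)>LR$, the first factor in (9) is at most $2A/L$. They contribute at most $\sqrt R/16$.
- For pairs with $\phi(l')<R/L$, the second factor is $\int_{\{\phi<R/L\}}(\psi+aA)\phi\le A^2R/L$. They contribute at most $\sqrt R/32$.
- For pairs with $l'\notin Y$, the second factor is at most $E(j,k)+A^3\le2\varepsilon R$. They contribute at most $\sqrt R/8$.

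The set $G$ of remaining pairs has $H(G)\ge\sqrt R/4$. Let $\sigma$ and $\tau$ be the probability measures with densities $\psi/A$ and $\phi/A$. By (9), $(\sigma\otimes\tau)(G)\ge p$.

*Step 3: dependent random choice.* Call an ordered pair $(l',i)$ *thin* if $P(l',i)<t\phi(l')/2$. Fix $i$ and apply Lemma 8 to $\psi$ and $\zeta=t\phi-P(\cdot,i)$. Its right-hand side is at most $2A^3$.

If $(l,i)\in G$, then $P(l,i)\ge R/L\ge t\phi(l)$, so $\zeta(l)\le0$. If $(l,l')\in G$ and $(l',i)$ is thin, then
$$P(l,l')\zeta_+(l')\ge\frac{R\,\phi(l')}{2L^3}.$$
So the pairs $(l,l')$ satisfying all three conditions have $\sigma\otimes\tau$-measure at most $4AL^3/R\le p^2/64$.

Let $G_l=\{l':(l,l')\in G\}$, and let $\vartheta(l)$ be the $\tau\otimes\tau$-measure of the thin pairs in $G_l\times G_l$. Averaging the last bound over $i$ gives $\int\vartheta\,d\sigma\le p^2/64$. On the other hand, $\int\tau(G_l)^2d\sigma\ge p^2$. Hence some $l$ satisfies
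$$\tau(G_l)^2-32\vartheta(l)\ge p^2/2.$$
Put $F=G_l$. Then $F\subset Y$, $\phi\ge R/L$ on $F$, and $\tau(F)\ge p/2$. Thin pairs make up at most $1/32$ of the $\tau\otimes\tau$-measure of $F\times F$.

*Step 4: the clique.* Let $U_0$ consist of those $i\in F$ for which both sets
$$\{l'\in F:(i,l')\text{ is thin}\},\qquad\{l'\in F:(l',i)\text{ is thin}\}$$
have $\tau$-measure at most $\tau(F)/4$. Markov's inequality gives $\tau(U_0)\ge3\tau(F)/4$. In particular, $\int_{U_0}\phi\ge2/M_1$.

Let $i,i'\in U_0$. The points $l'\in F$ for which neither $(i,l')$ nor $(l',i')$ is thin have $\tau$-measure at least $p/4$. Hence
$$P(i,i')+aA=P^2(i,i')\ge\frac{t^2p}{16}\phi(i)=\frac{2\phi(i)}{M_1}.$$
Since $\phi(i)/M_1\ge R/(LM_1)\ge A^2$, we get $P(i,i')\ge\phi(i)/M_1$. Integrating over $i'\in U_0$ gives $\phi\le AM_1/|U_0|$ on $U_0$.

Let $U=\{i\in U_0:\phi(i)\ge1/(M_1|U_0|)\}$. Then $\int_U\phi\ge1/M_1$, so $|U|\ge|U_0|/(AM_1^2)$. On $U\times U$ we have
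$$P\ge\frac1{M_1^2|U_0|}\ge\frac1{M|U|}.$$
Finally, $|U|\le AL/R\le\varepsilon$, because $\phi\ge R/L$ on $U$ and $\int\phi=A$. This contradicts the assumption on $Y$. ∎

To an $M$-clique $U$ we attach the state $x_U=\langle w\rangle_U$ and the positive functional $\gamma_U(x)=\langle\hat x\rangle_U$. Note that $\gamma_U(m)=1$, and that $A\gamma_U(x_W)$ is the average of $P$ over $U\times W$. Consequently,
$$\gamma_U(x_U)\ge\frac1{AM|U|},\qquad\gamma_U(x_W)\le\min\Big(\frac1{|U|},\frac1{|W|}\Big).\tag{10}$$
For $u\ge0$, both $Pu$ and $uP$ are at least $\langle u\rangle_U/M$ on $U$. By (7), every non-negative state or effect function $u$ therefore satisfies
$$\min_Uu\ge\frac{\langle u\rangle_U}M-a\int u.\tag{11}$$

**Lemma 10 (dichotomy).** *Let $1\le M\lesssim1$. There is $b$, depending only on $A$ and $M$, with $1\le b\lesssim1$, such that the following hold for all $M$-cliques $U,W$.*

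i. *For all $y\in V$, $\ \langle P|\hat y|\rangle_U\le b\,(|\gamma_U(y)|+\|y\|_1)$.*

ii. *At least one of the following is true:*

- (a) *$\gamma_U(x_W)\le b$ and $\gamma_W(x_U)\le b$;*
- (b) *$\gamma_U(x_W)\ge1/(b|W|)$, and $|\gamma_W(y)|\le b\,(|\gamma_U(y)|+\|y\|_1)$ for all $y\in V$.*

*Proof.* (i) Replacing $y$ by $-y$ if necessary, assume that $\hat y\le0$ on at least half of $U$. Apply Lemma 8 to $\hat y$ and a row of $P$ indexed by a point of $U$. This gives $\min_UP\hat y_+\le2MA^2\|y\|_1$. By (11), $\langle P\hat y_+\rangle_U\lesssim\|y\|_1$. The claim follows from
$$P|\hat y|=2P\hat y_+-\hat y-a\,e(y).$$

(ii) Put $\eta=\gamma_U(x_W)$, $\eta'=\gamma_W(x_U)$ and $q=\min_{U\times W}P$. Apply (11) on $U$ to the columns of $P$, and then on $W$ to $\hat\gamma_U$. This gives $q\ge A\eta/M^2-2A^2$, so $\eta\lesssim q+1$.

We also have $q\int_W|\hat y|\le\langle P|\hat y|\rangle_U$ and $\int_W|\hat y|\le\|y\|_1$. Therefore (i) yields
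$$\eta\,|W|\,|\gamma_W(y)|\lesssim|\gamma_U(y)|+\|y\|_1.\tag{12}$$

Let $\delta=|U||W|\eta\eta'$. If $\delta\ge1/(2A^2M^2)$, then $\eta|W|\ge\delta$ by (10), and (12) gives (b).

Otherwise, take $y=x_W-\theta x_U$, where
$$\theta=\eta/\gamma_U(x_U)\le AM|U|\eta\le AM.$$
Then $\gamma_U(y)=0$ and $\|y\|_1\lesssim1$, while
$$|W|\gamma_W(y)\ge\frac1{AM}-AM\delta\ge\frac1{2AM}.$$
So (12) gives $\eta\lesssim1$. As $\delta$ is symmetric in $U$ and $W$, also $\eta'\lesssim1$. This is (a). ∎

### A.3 Decomposing the identity

**Lemma 11 (bounded remainder).** *There are $r\ge0$, states $x_1,\dots,x_r$, and $g_1,\dots,g_r\in C^*$ with $g_i(x_i)=1$, such that $Z=I-\sum_ix_i\otimes g_i$ satisfies*
$$\sum_i|g_i(x)|\lesssim\|x\|_1,\qquad\|Zx\|_\infty\lesssim\|x\|_1\qquad(x\in V).$$

*Proof.* Take $M$ and $\varepsilon_0$ from Lemma 9, and $b$ from Lemma 10. Put
$$s=\lfloor2AM\rfloor+1,\qquad\varepsilon=\min\Big(\varepsilon_0,\frac1{2sM^2(Ab+A^2)}\Big).$$
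Call an $M$-clique *small* if its measure is at most $\varepsilon$. Choose a maximal family $U_1,\dots,U_r$ of distinct small cliques, any two of which satisfy (a).

These sets have bounded overlap. Indeed, let $i\ne k$. On $U_i\times U_k$ we have
$$P^2\ge\frac{|U_i\cap U_k|}{M^2|U_i||U_k|},$$
while the average of $P^2$ there is at most $Ab+A^2$. Hence $|U_i\cap U_k|\le|U_i|/(2s)$. Suppose that a point $l$ lay in $s$ of the cliques. At least half of each would be disjoint from the other $s-1$. Then $A=\int P(l,\cdot)\ge s/(2M)>A$, which is impossible.

Put $x_i=x_{U_i}$ and $g_i=\gamma_{U_i}/\gamma_{U_i}(x_i)$. By (10),
$$\sum_i|g_i(x)|\le AM\sum_i\int_{U_i}|\hat x|\le AMs\|x\|_1.$$

Let $\|x\|_1\le1$ and $y=Zx$. Then $\|y\|_1\lesssim1$, and for each $k$,
$$|\gamma_{U_k}(y)|=\Big|\sum_{i\ne k}g_i(x)\gamma_{U_k}(x_i)\Big|\lesssim1.$$
By maximality, every small clique $W$ either belongs to the family or satisfies (b) with some $U=U_k$. So $|\gamma_W(y)|\lesssim1$. By Lemma 10.i there is $0<\theta\lesssim1$ such that $\langle P|\hat y|\rangle_W\le\theta$ for all small cliques $W$.

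The set $Y=\{P|\hat y|>\theta\}$ therefore contains no small clique. Applying (8) to $|\hat y|$ gives
$$P|\hat y|\le\frac2\varepsilon P\big(1_{\Omega\setminus Y}P|\hat y|\big)+\frac{\|y\|_1}{\varepsilon^2}\le\frac{2A\theta}\varepsilon+\frac{\|y\|_1}{\varepsilon^2}\lesssim1.$$
By (7), $|\hat y|\le P|\hat y|+a\|y\|_1\lesssim1$. ∎

### A.4 The simplex

*Proof of Theorem 4.* By Theorem 1, there is a device with interior centre and $A=A(B)+1\le2A(B)$. By Proposition 3, it suffices to prove $A_{\min}(B)\lesssim1$. Write $D=d+1$. Take $Z$ from Lemma 11, with $\|Zx\|_\infty\le K\|x\|_1$ and $1\le K\lesssim1$.

*Step 1: counting cliques.* By (2),
$$D-r=\operatorname{tr}Z=A\sum_j\pi_j(Zw_j)-a\,e(Zm).$$
Hence $|D-r|\le2AK$.

*Step 2: absorbing the remainder.* Give $V$ the inner product $\langle\cdot,\cdot\rangle_2$ of the norm $\|\cdot\|_2$. For each $j$, the functional $x\mapsto\widehat{Zx}(j)$ has norm at most $K$. So the Hilbert–Schmidt norm of $Z$ is at most $K$, and at most $4K^2$ of its singular values exceed $1/2$.

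Let $u_i$ be the corresponding unit left singular vectors, and put $h_i=\langle u_i,Z\,\cdot\rangle_2$. Each $u_i$ is the image under $Z$ of a vector of norm at most $2$. Thus
$$\|u_i\|_\infty\le2K,\qquad|h_i(x)|\le K\|x\|_1.$$
The operator $Z_1=Z-\sum_iu_i\otimes h_i$ satisfies $\|Z_1\|_{2\to2}\le1/2$ and $\|Z_1\|_{1\to\infty}\lesssim1$.

Put $T=(I-Z_1)^{-1}$. Then $\|T\|_{2\to2}\le2$ and $T-I=Z_1+Z_1TZ_1$, so $\|T-I\|_{1\to\infty}\lesssim1$. Expanding $I=T(I-Z_1)$, we get
$$I=\sum_iTx_i\otimes g_i+\sum_iTu_i\otimes(h_i+Ke)+\Big(-\sum_iTu_i\Big)\otimes Ke.$$

All the functionals here are positive. Each vector differs from a state or from $0$ by a vector with $\|\cdot\|_\infty\lesssim1$. If $\|y\|_\infty\le\theta$, then (6) gives
$$y+2A\theta m=A\int(\hat y+\theta)\,w+\big(A\theta-a\,e(y)\big)m\in C.$$
Thus, for some $1\le K_1\lesssim1$, we have $I=\sum_{i=1}^Ny_i\otimes f_i$ with
$$N\le D+K_1,\quad f_i\in C^*,\quad\sum_if_i\le K_1e,\quad|e(y_i)|\le K_1,\quad y_i+K_1m\in C.$$

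*Step 3: removing surplus terms.* The $f_i$ span $V^*$. Reorder them so that $f_1,\dots,f_D$ have the largest absolute determinant among all $D$-tuples. By Cramer's rule, for $j>D$ we have $f_j=\sum_{i\le D}t_{ij}f_i$ with $|t_{ij}|\le1$. Hence
$$I=\sum_{i\le D}z_i\otimes f_i,\qquad z_i=y_i+\sum_{j>D}t_{ij}y_j,$$
so $(z_i)$ and $(f_i)_{i\le D}$ are dual bases. Put
$$z=(K_1+1)m+\sum_{j>D}(y_j+2K_1m)\in C.$$
Since
$$(1+t_{ij})y_j+2K_1m=(1+t_{ij})(y_j+K_1m)+(1-t_{ij})K_1m\in C,$$
we have $z_i+z\in m+C$. The numbers $\nu_i=e(z_i+z)$ therefore satisfy $1\le\nu_i\lesssim1$, and the vectors $v_i=(z_i+z)/\nu_i$ are states.

With $f=\sum_{i\le D}f_i$, define
$$\lambda_i=\nu_i\Big(f_i-\frac{f_i(z)}{1+f(z)}\,f\Big).$$
Then $\lambda_i(v_k)=\delta_{ik}$. So the $v_i$ span a simplex $S\subset B$ with barycentric coordinates $\lambda_i$. As $f_i\ge0$ and $f\le K_1$ on $B$,
$$\sum_ia_i(S)\le K_1\max_i\nu_i\sum_i\frac{f_i(z)}{1+f(z)}\le K_1\max_i\nu_i\lesssim1.$$
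Proposition 3 completes the proof. ∎

## Appendix B. Proof of Theorem 5

Let $\mathcal G$ be the group and $m$ its fixed state. The centroid of $B$ is fixed, so $m$ is interior. Put $A=A(B)+1$. The centres of devices with constant $A$ form a non-empty, compact, convex, $\mathcal G$-invariant set. By Haar averaging it contains $m$. Fix a device with this centre.

Take $M$ and $\varepsilon_0$ from Lemma 9, and take $b$ from Lemma 10 applied with $2M$. Put
$$\varepsilon=\min\big(\varepsilon_0,\,1/(2AMb^2)\big).$$
Suppose that there is an $M$-clique $U$ with $|U|\le\varepsilon$. Consider the continuous function $h(\Phi)=\gamma_U(\Phi x_U)$ on $\mathcal G$.

For $\Phi\in\mathcal G$, the device $(\pi_j\circ\Phi^{-1},\Phi w_j)$ has the same constant and centre. So does the device that uses this one or the original with probability $1/2$ each. In the mixed device, $U$ and its copy $W$ are $2M$-cliques of measure $|U|/2$, and $\gamma_U(x_W)=h(\Phi)$. By Lemma 10.ii,
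$$h(\Phi)\le b\qquad\text{or}\qquad h(\Phi)\ge\frac1{b\varepsilon}\ge2b.$$

By (10), $h(I)\ge2b$. Since $\mathcal G$ is connected, $h\ge2b$ everywhere. But the Haar average of $\Phi x_U$ is $m$, so $h$ has average $\gamma_U(m)=1$. This is a contradiction.

Lemma 9 therefore applies with $Y=\Omega$ and gives $P\le\varepsilon^{-2}$. Taking the trace of (2), we get
$$d+A=\sum_jc_jP(j,j)\le\varepsilon^{-2}\lesssim1,$$
which is the required bound. Finally, if $\mathcal G$ is transitive on pure states, then all states have the same Haar average, so the fixed state is unique. ∎
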